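\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The tail and the reduced checkerboard graph]{The tail of the colored Jones polynomial almost determines the reduced checkerboard graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armond and Dasbach showed that the reduced checkerboard graph of an alternating link determines the tail of its colored Jones polynomial. We prove two converses. A tail $1-\beta q+\cdots$ comes from at most $\beta^{O(\beta)}$ graphs, up to $2$-isomorphism and bridges, and this order of growth is attained. For almost all graphs with a given $\beta$ there is no ambiguity at all. Moreover, at most $t^{O(t)}$ prime alternating links of twist number $t$ share their head and tail. The exact converse fails in general, even for $4$-connected graphs.
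\end{abstract}

\maketitle

\section{Introduction}

The colored Jones polynomial of a link $L$ is a sequence of Laurent polynomials $J_{N,L}(q)$, which we normalize to be $1$ on the unknot. Dasbach and Lin \cite{DL06} conjectured that for alternating $L$ the first $N$ coefficients of $J_{N,L}(q)$ are, up to a common sign, those of a single power series $T_L(q)\in 1+q\Z[[q]]$. This was proved by Armond \cite{Arm13} and by Garoufalidis and L\^e \cite{GL15}. The series is the \emph{tail} of $L$, and the tail of the mirror image is the \emph{head}. All links in this paper are non-split and unoriented.

Armond and Dasbach \cite{AD11} proved that two alternating links have the same tail if they have the same reduced $A$-checkerboard graph $G$. Thus every connected simple plane graph $G$ has a tail $T_G$. It begins with $1-\beta q$, where $\beta=\beta(G)$ is the first Betti number \cite{DL06}. Call two graphs \emph{equivalent} if there is a bijection between their non-bridge edges under which cycles correspond to cycles. By Whitney's theorem and the behavior of the colored Jones polynomial under mutation and connected sum, equivalent graphs have the same tail \cite{GL15,GNV16,AD17}.

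Our subject is the converse: how much of $G$ can be recovered from $T_G$? Some information is lost, since the tail is multiplicative when two graphs are glued along an edge \cite{AD11}. For each $\beta\geq 1$ there are infinitely many inequivalent graphs, and to our knowledge it was not known whether infinitely many of them can share a tail. We give three results. The first says that the ambiguity is finite and bounded in terms of $\beta$ alone.

\begin{maintheorem}\label{main:bounded}
Let $\beta\geq2$. The reduced $A$-checkerboard graphs of the alternating links with a given tail $1-\beta q+\cdots$ fall into at most $(8\beta)^{6\beta}$ equivalence classes. For some tails of this form there are at least $\beta^{\beta-2}$ classes.
\end{maintheorem}

The second result turns the theorem of Armond and Dasbach into an equivalence for almost all graphs. Two non-bridge edges are \emph{in series} if they lie on the same cycles. A graph with $\beta\geq 2$ has at most $3\beta-3$ series classes. We call it \emph{$\kappa$-generic} if the sizes $\ell_1,\dots,\ell_m$ of these classes satisfy
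$$|a_1\ell_1+\dots+a_m\ell_m|>\kappa$$
for all integers $a_i$ with $|a_i|\leq\kappa$ that are not all zero.

\begin{maintheorem}\label{main:generic}
For every $\beta\geq2$ there is a $\kappa$ with the following property. Let $L$ and $L'$ be alternating links with reduced $A$-checkerboard graphs $G$ and $G'$, where $G$ is $\kappa$-generic and $\beta(G)=\beta$. Suppose that $G$ has $3\beta-3$ series classes, or that $G'$ is $\kappa$-generic as well. Then $T_L=T_{L'}$ if and only if $G$ and $G'$ are equivalent.
\end{maintheorem}

In the first case nothing is assumed about $G'$. It follows that for fixed $\beta$ all but a fraction $O(1/x)$ of the equivalence classes with at most $x$ non-bridge edges are determined by their tails (Corollary \ref{cor:density}).

The third result concerns the link itself. If the tail and the head of a prime alternating link begin with $1-\beta_Aq$ and $1-\beta_Bq$, then $t=\beta_A+\beta_B$ is its twist number, the Hopf link excepted \cite{DL07}.

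\begin{maintheorem}\label{main:links}
At most $(2t+2)^{4t}$ prime alternating links have a given head and tail with $\beta_A+\beta_B=t\geq1$. For every $t\geq3$ some such head and tail are shared by at least $(t-1)!/2$ links.
\end{maintheorem}

By Lackenby's bound on the twist number \cite{Lac04}, the number of prime alternating links with the same head and tail as a hyperbolic alternating link $L$ is therefore bounded in terms of the volume of $L$.

One might hope that the tail determines every graph which cannot be split along a vertex, an edge or a triangle. This is false. We show that the tail is unchanged when the inside of a $4$-cycle is reflected, and obtain non-isomorphic $4$-connected graphs with the same tail. We do not have a complete list of the moves that preserve the tail. The bounds in Theorems \ref{main:bounded} and \ref{main:links} are optimal up to the constant in the exponent, which we do not determine, and our proof gives no explicit value of $\kappa$.

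Earlier work has concentrated on computing tails and on identities between them. Garoufalidis and Vuong \cite{GV15} tabulated the tails of small graphs, Hajij \cite{Haj16} found further product formulas, and Osburn and Storzer \cite{OS25} evaluated the tails of a class of arborescent links. Our main tool is a formula for the tail of a subdivided graph as a function of the lengths of its edges. It is an analogue of formulas of Read and Whitehead \cite{RW99} for the chromatic polynomial and of Champanerkar and Kofman \cite{CK06} for the Jones polynomial; for pretzel knots compare \cite{EH17}. The degree estimate that comes with it rests on a lemma of Armond and is of the kind predicted by Garoufalidis, Norin and Vuong \cite{GNV16}. The idea of recovering a graph with independent edge lengths from a spectrum of lengths is familiar from Gutkin and Smilansky \cite{GS01}.

Section \ref{sec:prelim} collects what we need about graphs and skein theory, and Section \ref{sec:expansion} contains the formula for subdivided graphs. The three theorems are proved in Sections \ref{sec:bounded}, \ref{sec:generic} and \ref{sec:links}. The last section treats reflections.

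\section{Preparing the ground}\label{sec:prelim}

\subsection{Graph theoretical background}

Graphs may have loops and multiple edges unless they are called simple. Plane graphs are drawn on the sphere. There are at most $12^m$ connected plane graphs with $m$ edges \cite{Tut63}.

Let $\Gamma$ be a graph with edge set $E$. We identify a subgraph with its edge set $U\subseteq E$. We write $\beta(U)$ for its first Betti number and $\one_U\in\Z^E$ for its indicator vector. A cycle is the edge set of a simple closed path. For $\ell\in\R^E$ put $\ell(U)=\sum_{e\in U}\ell_e$. For $v\in\N^E$, where $\N=\{0,1,2,\dots\}$, put $|v|=\sum_e v_e$.

If the $\ell_e$ are positive integers, then $\Gamma_\ell$ is the graph obtained by replacing each edge $e$ by a path of $\ell_e$ edges. We call $\ell$ \emph{admissible} if $\Gamma_\ell$ is simple, that is, if $\ell(C)\geq3$ for all cycles $C$.

The following fact is standard.

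\begin{lem}\label{lem:series}
For $\ell\in\R^E$, the lengths $\ell(C)$ of the cycles determine $\ell(U)$ for every series class $U$.
\end{lem}

\begin{proof}
Each element $z$ of $H_1(\Gamma;\Z/2)$ is an edge-disjoint union of cycles, so $\ell(z)$ is known. With $\chi_e(z)=(-1)^{z_e}$ we have $\ell(z)=\frac12\sum_e\ell_e(1-\chi_e(z))$. The character $\chi_e$ is trivial exactly for bridges, and two other edges have the same character exactly when they are in series. Distinct characters are linearly independent.
\end{proof}

\begin{df}
Let $G$ be a connected simple plane graph. Contract all bridges, and all but one edge of each series class. Let $\Gamma$ be the resulting plane graph and $\ell_e$ the size of the class of $e$. The pair $(\Gamma,\ell)$ is a \emph{skeleton} of $G$.
\end{df}

Compare \cite{CV10}. The cycles of $\Gamma$ correspond to those of $G$, so $\ell$ is admissible and $\Gamma_\ell$ is equivalent to $G$. The graph $\Gamma$ has no bridges and no two edges in series. By Lemma \ref{lem:series} the vectors $\one_C$ of its cycles span $\Q^E$. Either $\Gamma$ has one vertex or all its degrees are at least $3$. Hence $|E|\leq3\beta-3$ if $\beta=\beta(G)\geq2$.

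\subsection{Skein theory}

We use the graphical calculus of \cite{Lic97,MV94}, but only for diagrams without crossings. With $q^{1/2}=-A^{-2}$ and
$$[k]=\frac{q^{k/2}-q^{-k/2}}{q^{1/2}-q^{-1/2}},\qquad [k]!=[1][2]\cdots[k],$$
a circle has the value $[2]$, and the closure of the $n$-th Jones--Wenzl idempotent has the value $\Delta_n=[n+1]$. All values are expanded in the field $\Q((q^{1/2}))$. The lowest exponent of $q$ in a series $R$ is denoted by $d(R)$, and limits refer to this valuation.

\begin{lem}[Armond \cite{Arm13}]\label{lem:armond}
Let $X$ be a closed crossingless diagram containing Jones--Wenzl idempotents. Suppose that replacing each idempotent by the identity gives $c$ circles. Then $d(X)\geq-c/2$. Equality holds if none of these circles passes twice through the place of the same idempotent.
\end{lem}

Let $\mathcal A_n$ be the skein space of a band with two points of color $n$ at each end. It is an algebra under placing bands end to end. For $0\leq k\leq n$ let $H_k\in\mathcal A_n$ be the tree in which the two points at each end meet at a trivalent vertex, and the two vertices are joined by an edge of color $2k$. The elements
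$$\pi_k=\frac{\Delta_{2k}}{\theta(n,n,2k)}H_k,\qquad\text{where}\quad
\theta(n,n,2k)=\frac{[n+k+1]!\,[n-k]!\,[k]!^2}{[n]!^2\,[2k]!},$$
form a basis of orthogonal idempotents, and the closure of $\pi_k$ is $\Delta_{2k}$.

Define $P\in\mathcal A_n$ by joining the two points at each end with $n$ parallel arcs, and letting all $2n$ arcs pass through one idempotent where they cross the core of the band. The closure of $PH_k$ is a tetrahedron with two opposite edges colored $2n$ and $2k$ and four edges colored $n$. The sum in the formula for its value \cite{MV94} has a single term and gives $(-1)^k[2n+1][k]!^2/[2k]!$. Dividing by $\theta(n,n,2k)$ we get
\begin{equation}\label{eq:P}
P=\frac{\Delta_{2n}}{\Delta_n}\sum_{k=0}^n\lambda_k(n)\,\pi_k,\qquad
\lambda_k(n)=(-1)^k\prod_{i=1}^k\frac{[n+1-i]}{[n+1+i]}.
\end{equation}
Put $\tau(k)=k(k+1)/2$. Then $d(\lambda_k(n))=\tau(k)$ and
$$\lambda_k:=\lim_{n\to\infty}\lambda_k(n)=(-1)^kq^{\tau(k)}.$$

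Thicken a plane graph to a union of discs and bands. In each disc run a strand of color $n$, with its idempotent, along every boundary arc between consecutive bands. Filling each band with an element of $\mathcal A_n$ gives a closed diagram. For a graph $G$ let $S_n(G)$ be its value when all bands are filled with $P$.

\begin{theorem}[\cite{AD11,Arm13}]\label{thm:AD}
Let $G$ be a connected simple plane graph. After multiplication by a sign and a power of $q^{1/2}$, the series $S_n(G)/\Delta_n$ agrees with $T_G$ modulo $q^{n+1}$.
\end{theorem}

\section{The tail of a subdivided graph}\label{sec:expansion}

Fix a connected plane graph $\Gamma$ with $V$ vertices, edge set $E$ and first Betti number $\beta$. For $j\in\N^E$ and $i\geq1$ let $U_i=\{e: j_e\geq i\}$. Thus $U_1$ is the support of $j$.

\begin{theorem}\label{thm:expansion}
There are series $W(j)$, $j\in\N^E$, such that for all admissible $\ell$
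\begin{equation}\label{eq:expansion}
Z(\Gamma_\ell):=\frac{T_{\Gamma_\ell}(q)}{(1-q)^\beta}=\sum_{j\in\N^E}W(j)\prod_{e\in E}\lambda_{j_e}^{\ell_e}.
\end{equation}
They do not depend on $\ell$ and have the following properties.
\begin{enumerate}
\item[(a)] $d(W(j))\geq-\sum_{i\geq1}\beta(U_i)\geq-|j|$.
\item[(b)] If $W(j)\neq0$, then the graph $U_1$ has no bridge and $j$ is constant on each series class of $U_1$.
\item[(c)] $W(0)=1$, and $W(k\one_C)=[2k+1]$ for every cycle $C$.
\item[(d)] If $U$ has no bridge, then $d(W(\one_U))=-\beta(U)$. In particular $W(\one_U)\neq0$.
\end{enumerate}
\end{theorem}

We first record a consequence of (a). The number $r_\ell(U)=\ell(U)-\beta(U)$ is the rank of the subdivided subgraph $U$, that is, the number of edges of a spanning forest. Since $\sum_e\ell_e\tau(j_e)=\sum_i i\,\ell(U_i)$, we have
\begin{equation}\label{eq:rank}
d\Big(W(j)\prod_e\lambda_{j_e}^{\ell_e}\Big)\geq\sum_{i\geq1}\big(i\,\ell(U_i)-\beta(U_i)\big)\geq r_\ell(U_1)+\sum_e\binom{j_e}{2}.
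\end{equation}
In particular the sum in \eqref{eq:expansion} converges.

For $j\in\{0,\dots,n\}^E$ fill the band of each edge $e$ with $\Delta_n\pi_{j_e}$, and let $W_n(j)$ be the resulting value divided by $\Delta_n^V$. The theorem is obtained by letting $n\to\infty$, with the help of three lemmas.

\begin{lem}\label{lem:properties}
The $W_n(j)$ satisfy (a)--(d).
\end{lem}

\begin{lem}\label{lem:finite}
For admissible $\ell$, the sums $Z_n(\ell)=\sum_jW_n(j)\prod_e\lambda_{j_e}(n)^{\ell_e}$ converge to $Z(\Gamma_\ell)$.
\end{lem}

\begin{lem}\label{lem:limit}
For each $j$ the limit $W(j)=\lim_{n\to\infty}W_n(j)$ exists.
\end{lem}

Indeed, (a)--(d) pass to the limit. The bound \eqref{eq:rank} holds for the terms of $Z_n(\ell)$ uniformly in $n$, so the limit of $Z_n(\ell)$ can be taken term by term.

\begin{proof}[Proof of Lemma \ref{lem:properties}]
(a) Since $d(\Delta_n)=-n/2$ and $d(\theta(n,n,2k))=-(n+k)/2$, the element $\Delta_n\pi_k$ is $H_k$ times a series of degree $-k/2$. Fill the bands with the $H_{j_e}$ and replace all idempotents by identities. In each disc number the $n$ parallel strands from the outside in. The $i$-th strand runs through the band of $e$ if $i\leq j_e$ and turns back otherwise. Hence the $i$-th strands form the boundary of a regular neighborhood of the spanning subgraph with edge set $U_i$. This subgraph has $V-|U_i|+\beta(U_i)$ components, so the boundary consists of $V-|U_i|+2\beta(U_i)$ circles. Altogether there are
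$$c=nV-|j|+2\sum_i\beta(U_i)$$
circles. Lemma \ref{lem:armond} gives
$$d(W_n(j))\geq\frac{nV-|j|-c}{2}=-\sum_i\beta(U_i).$$

(d) Let $j=\one_U$. An idempotent in a disc contains one strand with each number $i$, and these lie on different circles. The idempotent on the band of $e\in U$ contains the two sides of that band. They lie on different circles because $e$ is not a bridge of $U$. So equality holds in Lemma \ref{lem:armond}.

(b) Filling a band with $\Delta_n\pi_0=H_0$ amounts to deleting the edge. If $e$ is a bridge of $U_1$, some simple closed curve meets the diagram only in one edge of color $2j_e>0$. If $e$ and $f$ are distinct edges in series in $U_1$, some simple closed curve meets it only in two edges of colors $2j_e$ and $2j_f$. The skein space of a disc with two colored points vanishes unless the colors agree, and the first case is that of the colors $2j_e$ and $0$.

(c) For $j=0$ the diagram consists of $V$ circles of color $n$. For $j=k\one_C$, each vertex outside $C$ contributes $\Delta_n$. The cycle contributes the closure of $(\Delta_n\pi_k)^{|C|}$, which is $\Delta_n^{|C|}\Delta_{2k}$.
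\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
The value $S_n(\Gamma_\ell)$ is obtained from $\Gamma$ by filling the band of $e$ with $P^{\ell_e}$. By \eqref{eq:P},
$$\frac{S_n(\Gamma_\ell)}{\Delta_n}=\Big(\frac{\Delta_{2n}}{\Delta_n}\Big)^{\ell(E)}\Delta_n^{V-|E|-1}\,Z_n(\ell).$$
Here $V-|E|-1=-\beta$. Moreover $q^{n/2}\Delta_{2n}/\Delta_n\to1$ and $q^{n/2}\Delta_n\to1/(1-q)$. As $\Gamma_\ell$ has no loops, \eqref{eq:rank} shows that all terms of $Z_n(\ell)$ with $j\neq0$ have positive degree. So $Z_n(\ell)$ begins with $1$, and the claim follows from Theorem \ref{thm:AD}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Fix $j$ and an integer $s\geq3$, and consider the polynomial
$$f_n(x)=\prod_{e\in E}\Big(x_e^s\prod_{0\leq i<j_e}\big(x_e-\lambda_i(n)\big)\Big)=\sum_\ell c_\ell(n)\prod_ex_e^{\ell_e}.$$
The exponents $\ell$ lie in a fixed finite set of admissible vectors, and the $c_\ell(n)$ converge. Write $f_n[k]$ for the value at $x_e=\lambda_{k_e}(n)$. It vanishes unless $k\geq j$ in each coordinate, and $f_n[j]$ has a nonzero limit. Thus
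$$\frac1{f_n[j]}\sum_\ell c_\ell(n)Z_n(\ell)=W_n(j)+\sum_{k\geq j,\;k\neq j}\frac{f_n[k]}{f_n[j]}\,W_n(k).$$
The left side converges by Lemma \ref{lem:finite}. For $i<j_e\leq k_e$ the difference $\lambda_{k_e}(n)-\lambda_i(n)$ has degree $\tau(i)$. Hence each term of the last sum has degree at least
$$s\sum_e\big(\tau(k_e)-\tau(j_e)\big)-|k|\geq s(|k|-|j|)-|k|\geq s-1-|j|.$$
Since $s$ is arbitrary, $W_n(j)$ is a Cauchy sequence.
\end{proof}

\begin{example}
For a polygon with $g$ sides the theorem gives
$$T(q)=\sum_{k\geq0}(-1)^{gk}q^{g\tau(k)-k}(1-q^{2k+1})=1-q+(-1)^gq^{g-1}+\cdots,$$
the theta or false theta function found in \cite{AD11} for the $(2,g)$-torus link.
\end{example}

\section{Only boundedly many graphs share a tail}\label{sec:bounded}

Let $c(G)$ be the length of a longest cycle of $G$, or $0$ if $G$ is a tree.

\begin{theorem}\label{thm:fixed}
Let $\Gamma$ be a connected plane graph with $m$ edges and let $F$ be a power series. The admissible $\ell$ with
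$$T_{\Gamma_\ell}\equiv F \pmod{q^{c(\Gamma_\ell)}}$$
define at most $2^{-m}(m+1)^{2m}$ different functions $C\mapsto\ell(C)$ on the cycles of $\Gamma$.
\end{theorem}

Identify a cycle with its indicator vector. An ordered basis $(C_1,\dots,C_p)$ of the span of the cycles in $\Q^E$ is \emph{greedy for $\ell$} if each $C_i$ is an $\ell$-shortest cycle outside the span of $C_1,\dots,C_{i-1}$. We need two lemmas. The first locates the point where two tails begin to differ. The second uses a counting device from convex combinatorial optimization; compare \cite{OR04}.

\begin{lem}\label{lem:compare}
Let $\ell$ and $\ell'$ be admissible. Call a cycle $C$ \emph{changed} if $\ell(C)\neq\ell'(C)$. Suppose that $\ell(C)\geq g$ and $\ell'(C)\geq g$ for every changed cycle. Let $a$ be the number of changed cycles with $\ell(C)=g$, and $a'$ the number with $\ell'(C)=g$. Then
$$T_{\Gamma_\ell}-T_{\Gamma_{\ell'}}\equiv(-1)^g(a-a')\,q^{g-1}\pmod{q^g}.$$
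\end{lem}

\begin{lem}\label{lem:greedy}
There is a list of at most $m!\,(m+1)^m$ ordered bases that contains a greedy basis for every $\ell$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
We compare the two sums \eqref{eq:expansion} term by term. Let $W(j)\neq0$ and let $U$ be the support of $j$.

Suppose that $U$ contains no changed cycle. By Lemma \ref{lem:series}, applied to the graph $U$, each series class of $U$ has the same length for $\ell$ and $\ell'$. By (b) the two terms of $j$ are equal.

Now suppose that $U$ contains a changed cycle $C$. Then
$$r_\ell(U)\geq r_\ell(C)=\ell(C)-1\geq g-1.$$
By \eqref{eq:rank} the term of $j$ in $Z(\Gamma_\ell)$ has degree at least $g$, unless $j=\one_U$, $\ell(C)=g$ and $r_\ell(U)=r_\ell(C)$. We claim that in this case $U=C$.

Otherwise take $e\in U\setminus C$. Since $e$ does not raise the rank, it is a chord of $C$ with $\ell_e=1$. It forms cycles $C_1$ and $C_2$ with the two arcs of $C$, and $\ell(C_1)+\ell(C_2)=g+2$. Both lengths are at least $3$, hence both are less than $g$. So $C_1$ and $C_2$ are not changed, and
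$$\ell'(C)=\ell'(C_1)+\ell'(C_2)-2\ell'_e=g+2-2\ell'_e\leq g.$$
As $C$ is changed this gives $\ell'(C)<g$, contrary to the hypothesis.

Thus $U=C$, and by (c) the term is $(-q)^g[3]\equiv(-1)^gq^{g-1}$. The same reasoning applies to $\ell'$. Multiplying by $(1-q)^\beta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:greedy}]
Given $\ell$, choose $\tilde\ell\in\R^E$ with rationally independent coordinates, so close to $\ell$ that $\ell(C)<\ell(C')$ implies $\tilde\ell(C)<\tilde\ell(C')$. Distinct cycles have distinct $\tilde\ell$-lengths. So $\tilde\ell$ has a unique greedy basis $(C_1,\dots,C_p)$, and it is greedy for $\ell$ as well. We put it on the list.

By the greedy algorithm for matroids, $\{C_1,\dots,C_p\}$ is the only basis consisting of cycles whose total $\tilde\ell$-length is minimal. This total length is $\tilde\ell\cdot\sigma$, where $\sigma=\sum_i\one_{C_i}$. Hence no other basis of cycles has the same sum $\sigma$. Since $p\leq m$, there are at most $(m+1)^m$ choices for $\sigma$ and at most $m!$ for the order.
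\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $\ell$ and $\ell'$ satisfy the congruence and have a common greedy basis. Suppose that some cycle is changed. Let $i$ be the first index for which $C_i$ is changed, say $g=\ell(C_i)<\ell'(C_i)$. A changed cycle $C$ lies outside the span of $C_1,\dots,C_{i-1}$, so $\ell(C)\geq g$ and $\ell'(C)\geq\ell'(C_i)>g$. Lemma \ref{lem:compare} applies with $a\geq1$ and $a'=0$, and the two tails differ modulo $q^g$. This is impossible, because $g\leq c(\Gamma_\ell)$ and $g\leq c(\Gamma_{\ell'})$.

So each basis on the list of Lemma \ref{lem:greedy} accounts for at most one function. Finally $m!\leq2^{-m}(m+1)^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:bounded}]
Every graph with the given tail has a skeleton $(\Gamma,\ell)$ with at most $3\beta-3$ edges. There $\ell$ is determined by the lengths of the cycles. By Theorem \ref{thm:fixed} the number of classes is at most
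$$\sum_{m=1}^{3\beta-3}12^m\,2^{-m}(m+1)^{2m}\leq\sum_{m=1}^{3\beta-3}(54\beta^2)^m\leq(8\beta)^{6\beta}.$$

For the lower bound take $\beta$ polygons with distinct numbers of sides, all greater than $\beta$. Given a tree on $\{1,\dots,\beta\}$, glue two polygons along a side whenever their indices are adjacent, using no side twice. The result is a dissected polygon with first Betti number $\beta$. By the product formula of \cite{AD11} its tail does not depend on the tree.

The cycles without chords are exactly the $\beta$ polygons. An equivalence preserves them, since a cycle has a chord if and only if it is the symmetric difference of two cycles with exactly one common edge. The polygons are told apart by their lengths, and two of them share an edge exactly when their indices are adjacent. Hence the $\beta^{\beta-2}$ trees give inequivalent graphs.
\end{proof}

\begin{remark}
The proof shows that the first $c(G)$ coefficients of the tail already suffice: at most $(8\beta)^{6\beta}$ classes $G$ with $\beta(G)=\beta$ satisfy $T_G\equiv F \pmod{q^{c(G)}}$. The exponent cannot be lowered to $c(G)-1$. Indeed, join $\beta$ polygons with $g$ sides at a vertex. The tail is congruent to $(1-q)^\beta$ modulo $q^{g-1}$ for every $g$.
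\end{remark}

\begin{example}
Let $\Theta(a,b,c)$ consist of two vertices joined by three paths of lengths $a\leq b\leq c$, with $b\geq2$. These are reduced checkerboard graphs of pretzel links with three columns. The cycles of lengths $a+b$, $a+c$, $b+c$ always form a greedy basis, so the tail determines $(a,b,c)$. Any other graph with $\beta=2$ is equivalent to two polygons joined at a vertex. If they have $b+1$ and $c+1$ sides, the tail is that of $\Theta(1,b,c)$ by the product formula. These are all the coincidences for $\beta=2$.
\end{example}

\section{Generic graphs are determined by their tails}\label{sec:generic}

For a skeleton $\Gamma$ let
$$\mathcal S(\Gamma)=\big\{(\tau(j_e))_{e\in E}:W(j)\neq0\big\}\subseteq\N^E.$$
By Theorem \ref{thm:expansion} this set contains $\tau(k)\one_C$ for every cycle $C$ and every $k$, and $\one_U$ for every $U$ without bridges. In particular it spans $\Q^E$. We first show that its linear structure determines the cycles of $\Gamma$.

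\begin{proposition}\label{prop:rigid}
Let $\Gamma$ and $\Gamma'$ be skeleta with edge sets $E$ and $E'$. A linear isomorphism $M:\Q^E\to\Q^{E'}$ with $M(\mathcal S(\Gamma))=\mathcal S(\Gamma')$ is induced by a bijection $E\to E'$ under which cycles correspond to cycles.
\end{proposition}

\begin{proof}
Let $\varphi:\Q^E\to\Q$ be a coordinate of $M$, and write $\varphi(U)$ for $\varphi(\one_U)$. Its values on $\mathcal S(\Gamma)$ are triangular numbers.

We claim that $x=\varphi(C)$ is $0$ or $1$ for every cycle $C$. The number $x\tau(k)$ is triangular for all $k$. So $x\in\N$, and there are $y_k\in\N$ with
$$y_k^2=8x\tau(k)+1=x(2k+1)^2-(x-1).$$
If $x\geq1$, then $y_k-(2k+1)\sqrt x\to0$. The integers $y_{k+1}-y_k$ tend to $2\sqrt x$, so $x$ is a square. Then $y_k=(2k+1)\sqrt x$ for large $k$, and $x=1$.

Next we show that $\varphi(e)\in\N$ for every edge $e$. For a loop this was just proved. Otherwise $\Gamma-e$ is connected and has no bridge. Follow the chain of blocks of $\Gamma-e$ from one end of $e$ to the other. In the $i$-th block choose a cycle $C_i$ through the two vertices at which the chain enters and leaves. They divide $C_i$ into two arcs. Any choice of one arc from each $C_i$ forms a cycle $C$ together with $e$.

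If $\alpha$ is one of the arcs not chosen, then $C\cup\alpha$ has no bridge. Hence $\varphi(\alpha)=\varphi(C\cup\alpha)-\varphi(C)$ is an integer. Varying the choice, we see that $\varphi$ is integral on all arcs. As $\varphi(C_i)\leq1$, each $C_i$ has an arc $\alpha_i$ with $\varphi(\alpha_i)\leq0$. For the cycle $C$ formed by $e$ and these arcs we get
$$\varphi(e)=\varphi(C)-\sum_i\varphi(\alpha_i)\in\N.$$

So the matrix $M$ has entries in $\N$. By symmetry the same holds for $M^{-1}$, and therefore $M$ is a permutation matrix. By (b) and (c) the cycles are the minimal nonempty supports of elements of $\mathcal S(\Gamma)$. Thus $M$ matches cycles with cycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:generic}]
Equivalent graphs have equal tails. Suppose that the other implication fails for every $\kappa=1,2,\dots$. We get a sequence of pairs of inequivalent graphs with equal tails, and hence with the same first Betti number $\beta$. Let $(\Gamma,\ell)$ and $(\Gamma',\ell')$ be skeleta. After passing to a subsequence, the plane graphs $\Gamma$ and $\Gamma'$ and the parities of all lengths do not depend on $\kappa$, and the same one of the two alternatives in the theorem holds throughout.

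By a diagonal argument we may assume that for each $(a,a')\in\Z^E\times\Z^{E'}$ the sequence $a\cdot\ell-a'\cdot\ell'$ is eventually constant, tends to $+\infty$, or tends to $-\infty$. The vectors of the first kind form a subgroup $\Lambda$. It is finitely generated, so after dropping finitely many pairs all its sequences are constant. Since $G$ is $\kappa$-generic,
\begin{equation}\label{eq:independent}
\Lambda\cap(\Z^E\times0)=0.
\end{equation}
In particular $\ell_e\to\infty$ for all $e\in E$. Let $E''\subseteq E'$ be the set of edges with $\ell'_e\to\infty$. The other edges of $\Gamma'$ have constant length.

In \eqref{eq:expansion} put $v_e=\tau(j_e)$ for the edges of $E$ and $E''$, and sum over the $j_e$ for the edges of constant length. This gives
\begin{equation}\label{eq:twosums}
\sum_{v\in\N^E}w_v\,q^{v\cdot\ell}=Z(\Gamma_\ell)=Z(\Gamma'_{\ell'})=\sum_{v\in\N^{E''}}w'_v\,q^{v\cdot\ell'}.
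\end{equation}
The series $w_v$ and $w'_v$ do not depend on $\kappa$. By (a) and $\tau(k)\geq k$ they have degree at least $-|v|$. Moreover $w_v\neq0$ exactly for $v\in\mathcal S(\Gamma)$.

\smallskip
\emph{Step 1: The identity splits into finite pieces.}
For $v$ in the disjoint union of $\N^E$ and $\N^{E''}$ let $x(v)$ be its exponent in \eqref{eq:twosums}, regarded as a function of $\kappa$. Write $u\approx v$ if $x(v)-x(u)$ is constant, and $u\prec v$ if it tends to $+\infty$. This orders the $\approx$-classes linearly. If $u\neq v$ lie in the same part of the union and $u\leq v$ in each coordinate, then $u\prec v$. By Dickson's lemma every infinite sequence of distinct elements contains such a pair $u,v$ in this order. Hence the classes are finite and well-ordered.

We claim that each class contributes the same amount to the two sides of \eqref{eq:twosums}. The difference of the contributions of the class of $v$ is $q^{x(v)}R$, with $R$ independent of $\kappa$. Suppose that there is a class with $R\neq0$, and take the first one. By Dickson's lemma the set $\{u:v\prec u\}$ has finitely many elements $u_1,\dots,u_s$ that are minimal for the coordinatewise order. If $u\geq u_i$, then the term of $u$ has degree at least
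$$x(u)-|u|\geq x(u_i)-|u_i|,$$
since all lengths are at least $1$. For large $\kappa$ this exceeds $x(v)+d(R)$ for every $i$. Then nothing cancels the lowest term of $q^{x(v)}R$, a contradiction.

\smallskip
\emph{Step 2: The pieces are matched by a linear map.}
By \eqref{eq:independent} a class contains at most one element of $\N^E$. By Step 1 each $v\in\mathcal S(\Gamma)$ therefore lies in the same class as some $v'\in\N^{E''}$, which means that $(v,v')\in\Lambda$. Let $\Lambda_\Q$ be the rational span of $\Lambda$. Its projection to $\Q^E$ is onto, because $\mathcal S(\Gamma)$ spans. Its projection to $\Q^{E'}$ is injective by \eqref{eq:independent}.

The projection to $\Q^E$ is injective as well. If the graphs $G'$ are $\kappa$-generic, this follows as in \eqref{eq:independent}. If $|E|=3\beta-3$, it follows from
$$|E|\leq\dim\Lambda_\Q\leq|E'|\leq3\beta-3.$$
So $\Lambda\cap(0\times\Z^{E'})=0$. Hence $E''=E'$, and the roles of $\Gamma$ and $\Gamma'$ are now symmetric. Thus $\Lambda_\Q$ is the graph of a linear isomorphism $M:\Q^E\to\Q^{E'}$. By Step 1 it maps $\mathcal S(\Gamma)$ onto $\mathcal S(\Gamma')$, and
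\begin{equation}\label{eq:match}
w_v\,q^{v\cdot\ell}=w'_{Mv}\,q^{Mv\cdot\ell'}\qquad\text{for all }v\in\mathcal S(\Gamma).
\end{equation}

\smallskip
\emph{Step 3: The graphs are equivalent.}
By Proposition \ref{prop:rigid} the map $M$ is a bijection of edges that matches cycles with cycles. For $v=\one_C$, equation \eqref{eq:match} reads
$$[3](-q)^{\ell(C)}=[3](-q)^{\ell'(MC)}.$$
Hence $\ell(C)=\ell'(MC)$ for all cycles $C$. Since the cycles span, $\ell_e=\ell'_{Me}$ for all $e$. So $\Gamma_\ell$ and $\Gamma'_{\ell'}$ are equivalent, contrary to our choice.
\end{proof}

\begin{cor}\label{cor:density}
Fix $\beta\geq2$. Among the equivalence classes of connected simple plane graphs with first Betti number $\beta$ and at most $x$ non-bridge edges, the fraction that share their tail with any other class is $O(1/x)$.
\end{cor}

\begin{proof}
By Theorem \ref{main:generic}, a skeleton $(\Gamma,\ell)$ of such a class has at most $3\beta-4$ edges, or else $\ell$ lies on one of finitely many affine hyperplanes. This leaves $O(x^{3\beta-4})$ classes. On the other hand there is a skeleton with $3\beta-3$ edges: the theta graph, the tetrahedron or a prism. Different multisets of lengths on it give inequivalent graphs. So for large $x$ the number of all classes is at least a positive multiple of $x^{3\beta-3}$.
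\end{proof}

\begin{remark}
The tail of an $A$-adequate link is $T_G$, where $G$ is its reduced all-$A$ graph \cite{AD17}. Hence Theorems \ref{main:bounded} and \ref{main:generic} hold for all $A$-adequate links. Passing to mirror images gives the statements for heads.
\end{remark}

\section{Alternating links with the same head and tail}\label{sec:links}

A twist region is collapsed in one reduced checkerboard graph but survives as a path in the other. This is why the head and the tail together control the link.

\begin{proof}[Proof of Theorem \ref{main:links}]
Let $L$ be a prime alternating link with the given head and tail. Since $t\geq1$, it has $c\geq3$ crossings. After flypes, a reduced alternating diagram of $L$ is twist-reduced \cite{Lac04}. For its $A$-checkerboard graph $H$, which is $2$-connected, this means that every series class is a path and every class of parallel edges is a stack of bigons. A path and a stack with at least two edges each have no edge in common. These paths and stacks and the remaining single edges are the twist regions.

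If the two reduced graphs have $m_A$ and $m_B$ edges, there are $m_A+m_B-c$ twist regions. The two graphs have $c+2$ vertices together, so this number is $\beta_A+\beta_B=t$, as in \cite{DL07}.

Replace each twist region by one edge, marked as a path, a stack or a single edge. This gives a marked connected plane graph $\Gamma$ with $t$ edges, for which there are at most $36^t$ possibilities. The link is determined by $\Gamma$ and the sizes of the paths and stacks.

The reduced $A$-graph is $\Gamma_\ell$, where $\ell_e$ is the length of the path if $e$ is marked as a path, and $\ell_e=1$ otherwise. An edge marked as a path is not a bridge of $\Gamma$. No two such edges are in series in $\Gamma$, because they would be in series in $H$. By Lemma \ref{lem:series} the lengths of the cycles therefore determine $\ell$. By Theorem \ref{thm:fixed} the tail leaves at most $2^{-t}(t+1)^{2t}$ choices for $\ell$. Applied to the dual graph and the head, the same argument bounds the choices for the sizes of the stacks. The number of links is at most
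$$36^t\,4^{-t}(t+1)^{4t}\leq(2t+2)^{4t}.$$

For the lower bound take the pretzel links $P(n_1,\dots,n_t)$, where the $n_i$ run through the orderings of $t$ distinct integers, all at least $3$. They are prime and alternating. Their reduced checkerboard graphs are a $t$-gon and a union of $t$ paths between two vertices, so the head and the tail do not depend on the ordering. By the classification of Montesinos links \cite[Chapter 12]{BZ03}, two orderings give the same link only if they differ by a rotation or a reflection.
\end{proof}

\section{Reflections in quadrilaterals}

The coincidences of tails seen so far come from the product formula. There are others. The following argument is the one by which Morton and Traczyk \cite{MT88} proved mutation invariance, applied along a curve that does not come from a Conway sphere.

\begin{proposition}\label{prop:flip}
Let $abcd$ be a $4$-cycle in a connected simple plane graph $G$. Let $G'$ be obtained by replacing the part of $G$ inside the cycle by its image under the reflection that fixes $a$ and $c$ and exchanges $b$ and $d$. Then $T_G=T_{G'}$.
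\end{proposition}

\begin{proof}
In the diagram for $S_n(G)$ double the idempotent on each of the four edges of the cycle. Cut along the cycle, passing between the two copies. The inner part lies in the skein space of a disc with four points of color $2n$. This space has a basis of trees in which the points on $da$ and $ab$ meet at one trivalent vertex, and the points on $bc$ and $cd$ at the other. The reflection acts linearly on the skein space. It fixes each of these trees, because the Jones--Wenzl idempotents are symmetric. Hence $S_n(G)=S_n(G')$ for all $n$, and Theorem \ref{thm:AD} applies.
\end{proof}

\begin{example}
Inside a square $abcd$ draw a triangle $xyz$ and the edges
$$xa,\ xb,\ yb,\ yc,\ zc,\ zd,\ za.$$
This triangulates the square, and all eight $3$-cycles bound faces. Let $G$ be the double of this disc along its boundary, and let $G'$ be obtained by reflecting one half. Both are triangulations of the sphere with ten vertices and no separating triangle, so both are $4$-connected. The degrees of $a,b,c,d$ are $6,6,6,4$ in $G$ and $6,5,6,5$ in $G'$, while the other degrees agree. Thus $G$ and $G'$ are not isomorphic, and by Whitney's theorem they are not equivalent. Nevertheless $T_G=T_{G'}$.
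\end{example}

\end{document}
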